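\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\pair}[2]{\langle\!\langle#1,#2\rangle\!\rangle}

\begin{document}

\title[Simple fractions and the $\Lambda$-function]{Simple fractions and the Cauchy-Szeg\H{o} $\Lambda$-function: invariance, rigidity and continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

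\begin{abstract}
The Cauchy-Szeg\H{o} $\Lambda$-function of Barrett and Edholm is studied through the fractions $1/(\zeta-w)$, which span the two Hardy spaces of a Lipschitz curve.
Short proofs are given of its M\"obius invariance, rigidity and continuity, and of the lower bound it provides for the norm of the Cauchy transform.
Rigidity is reduced to the maximum principle.
Continuity at the curve is obtained from a single test function, without compactness of the Kerzman-Stein operator, and is shown to require only local $C^1$ smoothness.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\gamma$ be a simple closed Lipschitz curve in the plane, traversed counterclockwise, with interior $\Omega_+$ and exterior $\Omega_-$ in the Riemann sphere $\Ch$.
A function in $L^2(\gamma)$ can be made holomorphic on either side of $\gamma$ by the Cauchy transform or by the Szeg\H{o} projection.
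Kerzman and Stein \cite{KS} showed that among bounded smooth domains, the two methods agree only for discs.
Barrett and Edholm \cite{BE} introduced a function $\Lambda(\gamma,z)$ which measures their disagreement at a single point, and proved that it is M\"obius invariant, detects circles and bounds the norm of the Cauchy transform from below.

The aim of this paper is to simplify that theory.
All four theorems in the introduction of \cite{BE} are proved, together with the accompanying corollary, and no result from that paper is assumed.

\subsection{The two projections}
Write $\sigma$ for arc length, $T$ for the unit tangent, and $\langle\cdot,\cdot\rangle$, $\norm{\cdot}$ for the inner product and norm of $L^2(\gamma)=L^2(\gamma,\sigma)$.
Statements containing $\pm$ are asserted for both choices of sign.
The Cauchy integrals of $h\in L^2(\gamma)$ are
\begin{equation}\label{E:Cauchy}
\bm{C}_\pm h(z)=\int_\gamma C_\pm(z,\zeta)h(\zeta)\,d\sigma(\zeta),
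\qquad C_\pm(z,\zeta)=\frac{\pm T(\zeta)}{2\pi i(\zeta-z)},\qquad z\in\Omega_\pm .
\end{equation}
Their non-tangential boundary values define the Cauchy transforms, also written $\bm{C}_\pm$.
The Hardy space $\ch^2_\pm(\gamma)$ is the range of $\bm{C}_\pm$.
The orthogonal projection onto it is the Szeg\H{o} projection $\bm{S}_\pm$, and its reproducing kernel is the Szeg\H{o} kernel $S_\pm$.

\subsection{The $\Lambda$-function}
Let $\kappa(\gamma)$ be the analytic capacity of $\gamma$: the supremum of $\lim_{z\to\infty}|zg(z)|$ over holomorphic $g:\Omega_-\to\D$ with $g(\infty)=0$.
Following \cite{BE}, put
\begin{equation}\label{E:Lambda}
\Lambda(\gamma,z)=\frac{\norm{C_\pm(z,\cdot)}}{\sqrt{S_\pm(z,z)}}\quad\text{for } z\in\Omega_\pm\setminus\{\infty\},
\qquad
\Lambda(\gamma,\infty)=\sqrt{\frac{\sigma(\gamma)}{2\pi\kappa(\gamma)}},
\end{equation}
and $\Lambda(\gamma,z)=1$ for $z\in\gamma$.

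\subsubsection{Basic properties}
The results below are those of \cite{BE}, except that part (2) of the first theorem is stated there for curves which are $C^1$ everywhere.

\begin{theorem}\label{T:basic}
Let $\gamma$ be a simple closed Lipschitz curve in the plane.
\begin{enumerate}
\item $\Lambda(\gamma,\cdot)$ is continuous on $\Ch\setminus\gamma$, and in particular at $\infty$.
\item If $\gamma$ is $C^1$ near $\zeta_0\in\gamma$, then $\Lambda(\gamma,\cdot)$ is continuous at $\zeta_0$.
\item $\Lambda(\Phi(\gamma),\Phi(z))=\Lambda(\gamma,z)$ for every $z\in\Ch$ and every M\"obius map $\Phi$ whose pole is not on $\gamma$.
\end{enumerate}
\end{theorem}

A curve through $\infty$ is called Lipschitz if it is a M\"obius image of a planar Lipschitz curve.
The formula in part (3) then defines its $\Lambda$-function unambiguously, and \eqref{E:Cauchy} defines its Cauchy transforms, with $\Omega_+$ on the left.
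Lines count as circles in $\Ch$.

\begin{theorem}\label{T:rigid}
Let $\gamma$ be a simple closed Lipschitz curve in $\Ch$.
Then $\Lambda(\gamma,\cdot)\ge1$.
If equality holds at one point off $\gamma$, then $\gamma$ is a circle and $\Lambda(\gamma,\cdot)\equiv1$.
\end{theorem}

\begin{corollary}\label{C:disc}
Let $\Omega_+$ be a bounded simply connected Lipschitz domain with boundary $\gamma$.
If some $z\in\Omega_+$ satisfies $|C_+(z,\zeta)|\le|S_+(z,\zeta)|$ for a.e.\ $\zeta\in\gamma$, then $\Omega_+$ is a disc.
\end{corollary}

\subsubsection{Norm estimates}
The function $\Lambda$ is controlled from above by the Cauchy transform.

\begin{theorem}\label{T:norm}
For every simple closed Lipschitz curve $\gamma$ in $\Ch$,
\[
\sup\nolimits_{z\in\Ch}\Lambda(\gamma,z)\le\norm{\bm{C}_+}=\norm{\bm{C}_-}.
\]
\end{theorem}

The special functions in the next statement are defined in Section \ref{S:ellipse}.

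\begin{theorem}\label{T:ellipse}
Let $r>1$, $k=\sqrt{1-r^{-2}}$ and $q=\big(\frac{r-1}{r+1}\big)^2$.
On the ellipse $\ce_r=\{x^2/r^2+y^2=1\}$,
\[
\norm{\bm{C}_\pm}^2\ge\Lambda(\ce_r,0)^2=\frac{2k}{\pi}\cdot\frac{(r^2+1)\,\Pi(1-r^2,k)-K(k)}{\vartheta_2(0,q)\,\vartheta_3(0,q)}.
\]
\end{theorem}

\subsection{Comparison with earlier work}
The only previous proofs of these theorems known to us are those in \cite{BE}.
Here each Hardy space is treated as the closed span of the fractions $1/(\zeta-w)$ with $w$ on the opposite side of $\gamma$.
M\"obius maps permute these fractions up to scalars, so invariance needs no principal values.
The two main savings are as follows.

\begin{enumerate}
\item {\em Rigidity.}
The proof in \cite{BE} passes to the Riemann map and uses the Szeg\H{o} transformation law, the Riesz-Privalov theorem and Schwarz reflection.
Ours integrates the identity $\ol{T}^2d\zeta=d\ol\zeta$ and applies the maximum principle.

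\item {\em Continuity at the curve.}
The proof in \cite{BE} rests on Lanzani's theorem \cite{Lan99} that $\bm{C}_\pm-\bm{C}_\pm^*$ is compact for $C^1$ curves.
It also uses the Berezin transform, Koebe's theorem and H\"older regularity of Cauchy integrals.
Ours tests against one fraction and applies dominated convergence.
\end{enumerate}

Several ingredients are borrowed.
The bilinear pairing, the quotient \eqref{E:mu} and the operator $U$ of Section \ref{SS:Mobius} all occur in \cite{BE}.
The evaluations of $\Lambda(\gamma,\infty)$ and $\Lambda(\ce_r,0)$ are essentially the ones given there, and a norm estimate in terms of length and capacity goes back to Bolt \cite{Bolt1}.
The equality $\norm{\bm{C}_+}=\norm{\bm{C}_-}$ is a case of a classical fact about idempotents \cite{Buck,Szyld}.
Test functions with a pole just outside the domain are a standard source of lower bounds for reproducing kernels.

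Finally, $\ol T^2$ is familiar as the derivative of the Schwarz function of an analytic curve \cite{Davis}.
The characterization of circles in Proposition \ref{P:circle} is known in closely related forms from the study of arc length quadrature identities and single-layer potentials; see \cite{Gus}, \cite{EKS} and \cite[Section 3]{KLT}.
We prove it directly.

\section{Hardy spaces and simple fractions}\label{S:Hardy}

\subsection{Background}
A planar curve is Lipschitz if it is locally a rotated Lipschitz graph.
This class is preserved by M\"obius maps with pole off the curve, and each such curve is chord-arc: the distance between two of its points is at least a fixed multiple of the length of the shorter arc joining them.
We quote two standard facts about these curves, both also used in \cite{BE}.

\begin{enumerate}
\item[(A)] The non-tangential limits $\bm{C}_\pm h$ exist a.e.\ and define bounded operators on $L^2(\gamma)$ with $\bm{C}_++\bm{C}_-=I$.
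This is the theorem of Coifman, McIntosh and Meyer \cite{CMM} with Plemelj's formula; see also \cite{Lan00}.
\item[(B)] If $\varphi:\Omega_+\to\D$ is a Riemann map with $\varphi(z)=0$, then $2\pi S_+(z,z)=|\varphi'(z)|$.
See \cite[Chapter 12]{Bell} and \cite[Lemma 5.3]{Lan99}.
\end{enumerate}

Fact (A) underlies the very definition of $\ch^2_\pm(\gamma)$.
Fact (B) will be needed only to evaluate $\Lambda$ at $\infty$ and at the center of an ellipse.

\subsection{Spanning sets}
Curves are planar until further notice.
For $w\in\Ch\setminus\gamma$ and $f,g\in L^2(\gamma)$, set
\[
e_w(\zeta)=\frac1{\zeta-w}\quad(w\ne\infty),\qquad e_\infty=1,\qquad
\pair{f}{g}=\oint_\gamma fg\,d\zeta=\langle f,\ol{Tg}\rangle .
\]
Thus $\bm{C}_\pm h(z)=\pm\frac1{2\pi i}\pair{h}{e_z}$ for finite $z\in\Omega_\pm$.
By the residue theorem, $\pair{e_w}{e_z}=0$ when $z$ and $w$ lie on the same side of $\gamma$, while
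\begin{equation}\label{E:residue}
\pair{e_w}{e_z}=\pm2\pi i\,e_w(z),\qquad z\in\Omega_\pm\setminus\{\infty\},\quad w\in\Omega_\mp .
\end{equation}

\begin{lemma}\label{L:span}
The space $\ch^2_\pm(\gamma)$ is the closed span of $\{e_w:w\in\Omega_\mp\}$, and $\bm{C}_\pm$ is the projection onto $\ch^2_\pm(\gamma)$ along $\ch^2_\mp(\gamma)$.
The pairing $\pair{\cdot}{\cdot}$ vanishes on $\ch^2_\pm(\gamma)\times\ch^2_\pm(\gamma)$.
\end{lemma}

\begin{proof}
If $h$ is orthogonal to every $e_w$, then both Cauchy integrals of $\ol{Th}$ vanish, so $h=0$ by (A).
Hence the $e_w$ span a dense subspace of $L^2(\gamma)$.
The residue computations show that $\bm{C}_\pm$ fixes $e_w$ for $w\in\Omega_\mp$ and annihilates it for $w\in\Omega_\pm$, and that fractions with poles on the same side pair to zero.
All the claims now follow by continuity.
\end{proof}

\subsection{An extremal problem}
For $z\in\Omega_\pm$, with $z=\infty$ allowed, define
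\begin{equation}\label{E:mu}
\mu(\gamma,z)=\sup_{0\ne f\in\ch^2_\pm(\gamma)}\frac{|\pair{f}{e_z}|}{\norm{f}\norm{e_z}}
=\frac{\norm{\bm{S}_\pm v_z}}{\norm{v_z}},\qquad v_z:=\ol{Te_z}.
\end{equation}
The second expression shows that
\begin{equation}\label{E:equality}
\mu(\gamma,z)\le1,\quad\text{with equality if and only if } v_z\in\ch^2_\pm(\gamma).
\end{equation}
For finite $z$ we have $|\pair{f}{e_z}|=2\pi|f(z)|$ and $\norm{e_z}=2\pi\norm{C_\pm(z,\cdot)}$.
Since $\sqrt{S_\pm(z,z)}$ is the norm of evaluation at $z$ on $\ch^2_\pm(\gamma)$, it follows that
\begin{equation}\label{E:reciprocal}
\Lambda(\gamma,z)=1/\mu(\gamma,z),\qquad z\in\C\setminus\gamma.
\end{equation}

\subsection{The norm of the Cauchy transform}

\begin{proposition}\label{P:norm}
For all $z\in\Ch\setminus\gamma$ we have $1\le1/\mu(\gamma,z)\le\norm{\bm{C}_+}=\norm{\bm{C}_-}$.
\end{proposition}

\begin{proof}
Let $z\in\Omega_\pm$.
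Both $e_z$ and $v_z-\bm{C}_\pm v_z$ belong to $\ch^2_\mp(\gamma)$, so Lemma \ref{L:span} gives
\[
\norm{e_z}^2=\pair{v_z}{e_z}=\pair{\bm{C}_\pm v_z}{e_z}\le\mu(\gamma,z)\norm{\bm{C}_\pm}\norm{e_z}^2.
\]
With \eqref{E:equality}, this proves the inequalities.
Next let $f$ and $g$ range over the unit vectors of $\ch^2_+(\gamma)$ and $\ch^2_-(\gamma)$.
By Lemma \ref{L:span},
\[
\norm{\bm{C}_+}^{-2}=\inf_{f,g}\,\inf_{t\in\C}\norm{f+tg}^2=\inf_{f,g}\big(1-|\langle f,g\rangle|^2\big),
\]
and the last expression is symmetric in the two spaces.
\end{proof}

\section{Invariance and rigidity}\label{S:invariance}

\subsection{M\"obius maps}\label{SS:Mobius}
Let $\Phi(\zeta)=(a\zeta+b)/(c\zeta+d)$ with $ad-bc=1$.
Give $\Phi(\gamma)$ the induced orientation; reversing an orientation only exchanges the labels $\pm$ and has no effect on $\mu$.
Because $\Phi'(\zeta)=(c\zeta+d)^{-2}$, the operator
\[
U:L^2(\Phi(\gamma))\to L^2(\gamma),\qquad Uf(\zeta)=\frac{f(\Phi(\zeta))}{c\zeta+d},
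\]
is unitary and preserves $\pair{\cdot}{\cdot}$.

\begin{proposition}\label{P:Mobius}
If the pole of $\Phi$ is not on $\gamma$, then $\mu(\Phi(\gamma),\Phi(z))=\mu(\gamma,z)$ for all $z\in\Ch\setminus\gamma$.
\end{proposition}

\begin{proof}
The reciprocal of $Ue_{\Phi(w)}$ is $a\zeta+b-\Phi(w)(c\zeta+d)$, or $c\zeta+d$ if $\Phi(w)=\infty$.
This is a nonzero affine function, which vanishes at $w$ if $w$ is finite and is constant if $w=\infty$.
So $Ue_{\Phi(w)}$ is a nonzero multiple of $e_w$.
By Lemma \ref{L:span}, $U$ carries the Hardy space of $\Phi(\Omega_\pm)$ onto that of $\Omega_\pm$, and therefore preserves the supremum in \eqref{E:mu}.
\end{proof}

\subsection{The point at infinity}

\begin{proof}[Proof of Theorem \ref{T:basic}, parts (1) and (3)]
We first extend \eqref{E:reciprocal} to $z=\infty$.
Fix $p\in\Omega_+$, let $\Phi(\zeta)=1/(\zeta-p)$, and let $\varphi$ be a Riemann map of the bounded domain $\Phi(\Omega_-)$ with $\varphi(0)=0$.
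The competitors for $\kappa(\gamma)$ are the functions $g=G\circ\Phi$ with $G:\Phi(\Omega_-)\to\D$ and $G(0)=0$.
Since $zg(z)\to G'(0)$, the Schwarz lemma gives $\kappa(\gamma)=|\varphi'(0)|$.
Also $\int_{\Phi(\gamma)}|\xi|^{-2}d\sigma(\xi)=\sigma(\gamma)$.
Proposition \ref{P:Mobius}, \eqref{E:reciprocal} and (B) now yield
\[
\mu(\gamma,\infty)^{-2}=\Lambda(\Phi(\gamma),0)^2=\frac{\sigma(\gamma)/4\pi^2}{\kappa(\gamma)/2\pi}=\Lambda(\gamma,\infty)^2.
\]

Thus $\Lambda=1/\mu$ on all of $\Ch\setminus\gamma$, and part (3) is Proposition \ref{P:Mobius}, the case $z\in\gamma$ being trivial.
For part (1), the last quotient in \eqref{E:mu} is positive and depends continuously on $e_z$, and it is unchanged when $e_z$ is multiplied by a nonzero scalar.
It remains to note that $e_z$ is continuous in $z\in\C\setminus\gamma$, and that $-ze_z\to e_\infty$ uniformly on $\gamma$ as $z\to\infty$.
\end{proof}

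\begin{proof}[Proof of Theorem \ref{T:norm}]
For planar curves this is Proposition \ref{P:norm}.
If $\gamma$ passes through $\infty$, choose $\Phi$ with $\Phi(\gamma)$ planar.
When $z\notin\gamma$ and $\Phi(z)$ is finite, $Ue_{\Phi(z)}=(cz+d)e_z$.
Pairing with $Uf$ gives
\[
\bm{C}_\pm(Uf)(z)=\frac{(\bm{C}_\pm f)(\Phi(z))}{cz+d}.
\]
Conformal maps preserve non-tangential approach, so $\bm{C}_\pm U=U\bm{C}_\pm$.
The two curves therefore have the same Cauchy norms, and by definition their $\Lambda$-functions have the same supremum.
\end{proof}

\subsection{Circles}
Since $v_\infty=\ol T$, the equality case of \eqref{E:equality} at $\infty$ is settled by the following.

\begin{proposition}\label{P:circle}
A planar curve $\gamma$ satisfies $\ol T\in\ch^2_-(\gamma)$ if and only if it is a circle.
\end{proposition}

\begin{proof}
On the circle $|\zeta-a|=R$ we have $\ol T=-iR\,e_a\in\ch^2_-(\gamma)$.

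Conversely, suppose that $r_n\to\ol T$ in $L^2(\gamma)$, where each $r_n$ is a finite linear combination of fractions $e_w$ with $w\in\Omega_+$.
The poles of $r_n^2$ lie in a connected compact subset of $\Omega_+$, and its residues sum to zero because $r_n^2=O(\zeta^{-2})$ at $\infty$.
Hence $r_n^2$ has a primitive $F_n$ which is holomorphic near $\ol{\Omega_-}$, including at $\infty$.
Fix $p\in\gamma$ and normalize by $F_n(p)=\ol p$.
Along $\gamma$ we have $\ol T^2d\zeta=\ol T\,d\sigma=d\ol\zeta$, so for $\zeta\in\gamma$,
\[
|F_n(\zeta)-\ol\zeta|=\bigg|\int_p^\zeta\big(r_n^2-\ol T^2\big)\,d\xi\bigg|
\le\big\Vert r_n-\ol T\big\Vert\,\big\Vert r_n+\ol T\big\Vert\longrightarrow0 .
\]
By the maximum principle, $F_n$ converges uniformly on $\ol{\Omega_-}$ to a function $F$ which is holomorphic on $\Omega_-$ and equals $\ol\zeta$ on $\gamma$.

Let $a=\ol{F(\infty)}$.
The function $(\zeta-a)(F(\zeta)-\ol a)$ is holomorphic on $\Omega_-$, including at $\infty$, and is continuous up to $\gamma$, where it equals $|\zeta-a|^2$.
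Its imaginary part vanishes on $\gamma$, hence everywhere, so the function is constant.
Thus $|\zeta-a|$ is constant on the simple closed curve $\gamma$, which must be a circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rigid}]
Given $z\notin\gamma$, apply a M\"obius map which sends $z$ to $\infty$.
By \eqref{E:equality} and Proposition \ref{P:circle}, $\Lambda(\gamma,z)\ge1$, with equality exactly when the image of $\gamma$ is a circle.
This happens exactly when $\gamma$ is a circle in $\Ch$, a condition which does not depend on $z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:disc}]
The hypothesis gives $\norm{C_+(z,\cdot)}^2\le\norm{S_+(z,\cdot)}^2=S_+(z,z)$.
Thus $\Lambda(\gamma,z)\le1$, and Theorem \ref{T:rigid} applies.
\end{proof}

\section{Limits at the curve}\label{S:boundary}

Let $z,w\in\C$ lie on opposite sides of $\gamma$.
Taking $f=e_w$ in \eqref{E:mu} and using \eqref{E:residue}, we obtain
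\begin{equation}\label{E:sandwich}
1\le\Lambda(\gamma,z)\le\frac{|z-w|}{2\pi}\norm{e_z}\norm{e_w}.
\end{equation}
For mirror images in a line, the right side equals $1$.
We show that this persists in the limit near a point where $\gamma$ is $C^1$.

\begin{proof}[Proof of Theorem \ref{T:basic}, part (2)]
Let $z_n\to\zeta_0$ with $z_n\notin\gamma$.
Choose $p_n\in\gamma$ nearest to $z_n$, and put $\delta_n=|z_n-p_n|$ and $w_n=2p_n-z_n$.
Then $p_n\to\zeta_0$, so for large $n$ the vector $z_n-p_n$ is normal to $\gamma$ at $p_n$.
The similarity $\zeta\mapsto(\zeta-p_n)/(\delta_nT(p_n))$ therefore sends $z_n,w_n$ to $i,-i$ in some order.
Parametrize the image of $\gamma$ by arc length as $u_n(t)$, $|t|\le\sigma(\gamma)/(2\delta_n)$, with $u_n(0)=0$.

Since $T$ is continuous near $\zeta_0$, we have $u_n'(t)\to1$ and $u_n(t)\to t$ uniformly on bounded intervals.
The chord-arc property gives $|u_n(t)|\ge c|t|$ with $c>0$ independent of $n$.
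Consequently, for large $n$,
\[
|u_n(t)\pm i|\ge\tfrac12\quad\text{if }|t|\le2/c,\qquad
|u_n(t)\pm i|\ge\tfrac{c}{2}|t|\quad\text{if }|t|\ge2/c .
\]
Dominated convergence now shows that
\[
\int\frac{dt}{|u_n(t)\pm i|^2}\longrightarrow\int_\R\frac{dt}{t^2+1}=\pi,
\qquad
\frac1\pi\int\frac{u_n'(t)\,dt}{u_n(t)^2+1}\longrightarrow1 .
\]
The expression in the second limit is the difference of the winding numbers of $u_n$ about $i$ and $-i$.
So $z_n$ and $w_n$ eventually lie on opposite sides of $\gamma$.
The first limit says that $\delta_n\norm{e_{z_n}}^2$ and $\delta_n\norm{e_{w_n}}^2$ both tend to $\pi$.
As $|z_n-w_n|=2\delta_n$, the right side of \eqref{E:sandwich} tends to $1$, and so $\Lambda(\gamma,z_n)\to1=\Lambda(\gamma,\zeta_0)$.
\end{proof}

\begin{remark}
The Berezin transform identity of \cite{BE} was not needed above, but it is quickly recovered.
Fix a finite $z\in\Omega_\pm$ and let $\bm{A}=\bm{C}_\pm-\bm{C}_\pm^*$, $s=S_\pm(\cdot,z)$ and $v=\ol{C_\pm(z,\cdot)}$.
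From $\langle\bm{C}_\pm h,s\rangle=\langle h,v\rangle$ we get $\bm{C}_\pm^*s=v$ and $\bm{S}_\pm v=s$.
Hence $\bm{A}s=s-v$ is orthogonal to $s$, and
\[
\langle\bm{A}^2s,s\rangle=-\norm{s-v}^2=\norm{s}^2-\norm{v}^2=\big(1-\Lambda(\gamma,z)^2\big)\norm{s}^2 .
\]
\hfill$\lozenge$
\end{remark}

\section{Ellipses}\label{S:ellipse}

\subsection{Special functions}
With the conventions of \cite{WW}, set
\[
\Pi(n,k)=\int_0^1\frac{dt}{(1-nt^2)\sqrt{(1-t^2)(1-k^2t^2)}},\qquad K(k)=\Pi(0,k),
\]
\[
\vartheta_2(u,q)=\sum_{j\in\Z}q^{(j+\frac12)^2}e^{(2j+1)iu},\qquad
\vartheta_3(u,q)=\sum_{j\in\Z}q^{j^2}e^{2jiu},
\]
and $\vartheta_1(u,q)=\vartheta_2(u-\frac\pi2,q)$, $\vartheta_4(u,q)=\vartheta_3(u-\frac\pi2,q)$.
Two classical formulas are required.
The first is Jacobi's identity $\vartheta_1'(0,q)=\vartheta_2(0,q)\vartheta_3(0,q)\vartheta_4(0,q)$; see \cite[Chapter 21]{WW}.
The second is Schwarz's Riemann map of the interior of $\ce_r$ (see \cite{Szego}), which in theta notation reads
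\[
\varphi(z)=\frac{\vartheta_1(u,q)}{\vartheta_4(u,q)},\qquad u=\arcsin\frac{z}{\sqrt{r^2-1}},\qquad q=\Big(\frac{r-1}{r+1}\Big)^2 .
\]

\subsection{The value at the center}

\begin{proof}[Proof of Theorem \ref{T:ellipse}]
Since $\varphi(0)=0$, fact (B) and Jacobi's identity give
\begin{equation}\label{E:Szego-ellipse}
2\pi S_+(0,0)=\frac{\vartheta_2(0,q)\vartheta_3(0,q)}{rk}.
\end{equation}
Parametrizing a quarter of $\ce_r$ by $rt+i\sqrt{1-t^2}$, $0\le t\le1$, we find
\begin{align*}
4\pi^2\norm{C_+(0,\cdot)}^2
&=\frac4r\int_0^1\frac{r^2-(r^2-1)t^2}{1+(r^2-1)t^2}\cdot\frac{dt}{\sqrt{(1-t^2)(1-k^2t^2)}}\\
&=\frac4r\Big((r^2+1)\,\Pi(1-r^2,k)-K(k)\Big).
\end{align*}
Substitute these into \eqref{E:Lambda} and apply Theorem \ref{T:norm}.
\end{proof}

\begin{remark}
The asymptotic sharpness noted in \cite{BE} can be checked without expanding elliptic integrals.
Let $\epsilon=\frac{r-1}{r+1}$ and parametrize $\ce_r$ by $\frac{r+1}2(e^{i\theta}+\epsilon e^{-i\theta})$.
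Parseval's identity, applied to $(1-x)^{1/2}/(1+x)=1-\frac32x+\cdots$ at $x=\epsilon e^{-2i\theta}$, gives
\[
2\pi\norm{C_+(0,\cdot)}^2=\tfrac{2}{r+1}\big(1+\tfrac94\epsilon^2+O(\epsilon^4)\big).
\]
The right side of \eqref{E:Szego-ellipse} is $\frac2{r+1}(1+2\epsilon^2+O(\epsilon^4))$, so $\Lambda(\ce_r,0)^2=1+\frac14\epsilon^2+O(\epsilon^4)$.
This matches the expansion $\norm{\bm{C}_\pm}^2=1+\frac14\epsilon^2+o(\epsilon^2)$ which follows from Bolt's eigenvalue asymptotics \cite{Bolt2}.
\hfill$\lozenge$
\end{remark}

\end{document}
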